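# A short proof of the invariance theorem for parabolic and near-parabolic renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Chéritat's classes are invariant under parabolic and near-parabolic renormalization, for every critical degree and every rational rotation number. The key observation is that the immediate parabolic basin has bounded hyperbolic area in the domain of the map.

## 1. Introduction

### Previous results

Shishikura [S1, S2] found a class of branched coverings that is invariant under parabolic renormalization. See also [LY], and [CR] for several critical points. Near-parabolic renormalization requires more: a class of *partial* coverings that renormalization strictly improves. Inou and Shishikura [IS] constructed one for critical degree 2 by explicit numerical estimates, and Yang [Y] did so for degree 3.

Chéritat [Ch] introduced the classes $\mathcal F_\epsilon$ defined below and proved their invariance in every degree, at multiplier 1. Kapiamba [K, §3] extended the theorem to all roots of unity by indicating the changes needed in Chéritat's argument.

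To my knowledge, that argument, from an article of about a hundred pages, is the only known proof. Its first part studies a chessboard decomposition of the basin and compares four metrics. Its second part deforms the map and controls the motion of all orbits that define the renormalization. We replace both parts by one area estimate.

### Definitions

Write $e(w)=e^{2\pi iw}$, $\mathbb D_r=\{|z|<r\}$, $\mathbb H_y=\{\operatorname{Im}w>y\}$, and
$$W_T=\{\operatorname{Re}w>T\}\cup\{|\operatorname{Im}w|>T\}.$$
Fix an integer $d\ge2$ and a reduced fraction $p/q$. Hyperbolic metrics have curvature $-1$.

**Fatou coordinates.** Suppose that $f(0)=0$, $f'(0)=e(p/q)$, and $f^q(z)=z+bz^{k+1}+\cdots$ with $b\ne0$. Then $f$ permutes the $k$ attracting directions in cycles of length $q$. The fixed point is *non-degenerate* if $k=q$.

Choose an attracting direction. For large $T$ there are holomorphic maps $\xi:W_T\to\mathbb C^*$ and $\chi:-W_T\to\mathbb C^*$ that semiconjugate $w\mapsto w+1$ to $f^q$ and have the following properties.

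* **(F1)** Both are asymptotic to branches of $(-kbw)^{-1/k}$ as $w\to\infty$. The map $\xi$ sends $\{\operatorname{Re}w>T\}$ univalently onto an attracting petal for the chosen direction. The map $\chi$ sends $\{\operatorname{Re}w<-T\}$ univalently onto an adjacent repelling petal.
* **(F2)** On $\mathbb H_{T+1}$ we have $\chi=\xi\circ E$, where $E(w+1)=E(w)+1$, $|E(w)-w|<1$, and $E(w)-w\to0$ as $\operatorname{Im}w\to+\infty$.
* **(F3)** Suppose that $f$ is non-degenerate and $f_n\to f$, all with the same multiplier. For large $n$, the germ $f_n$ is non-degenerate, one value of $T$ serves for all $n$, and the asymptotics in (F1) are uniform in $n$. Moreover $\xi_{f_n}\to\xi_f$ locally uniformly.

This is the classical local theory [Mi, §10], [S2], [BE]. To recall the construction, make a polynomial change of $z$ and put $v=-1/(kbz^k)$ and $w=v-c\log v$ for a suitable $c$. Then $f^q$ becomes $w+1+O(|w|^{-1-1/k})$, and the errors along an orbit starting in $W_T$ sum to $O(T^{-1/k})$.

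The Fatou coordinate $\Phi=\xi^{-1}$ extends from the petal to the basin of the chosen direction by $\Phi\circ f^q=\Phi+1$. Since $\Phi\circ\xi=\mathrm{id}$, the map $\xi$ is injective on all of $W_T$. Extend $\chi$ as far as possible by $\chi(w+1)=f^q(\chi(w))$. This extends the *horn map* $E=\Phi\circ\chi$.

Suppose now that the fixed point is non-degenerate and that $1$ lies in its basin. Choose the direction that attracts $1$ under $f^q$, and translate the variable $w$ so that $\Phi(1)=0$. The *upper parabolic renormalization* is defined by
$$(\mathcal R^+f)\circ e=e\circ E,\qquad (\mathcal R^+f)(0)=0.$$
Its derivative at $0$ is $1$. Since $f$ permutes the repelling petals transitively, using another repelling petal gives the same normalized map. The *lower* renormalization is $\mathcal R^-f=(\mathcal R^+f^*)^*$, where $f^*(z)=\overline{f(\bar z)}$.

**The classes.** Call a holomorphic map $P:\mathbb D\to\mathbb C$ *admissible* if $P(0)=0\ne P'(0)$ and $P$ is a branched covering over $\mathbb C^*$ whose critical points all have local degree $d$ and value $1$. The classification of coverings of a punctured disc gives:

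* **(Cov)** If $V\subset\mathbb C^*$ is a simply connected domain and $U$ is a component of $P^{-1}(V)$, then $P:U\to V$ is either an isomorphism or conformally equivalent to $z^d:\mathbb D\to\mathbb D$, branched over $1$.

Let $G(z)=1-(1-z/d)^d$. It is classical that the component of $\operatorname{Dom}\mathcal R^+G$ containing $0$ is a conformal disc, and that $\mathcal R^+G$ is a branched covering of the above kind on it [DH, S2, BE, LY]. Let $\sigma$ be the Riemann map from $\mathbb D$ to this component with $\sigma(0)=0$ and $\sigma'(0)>0$. Then
$$R^+=(\mathcal R^+G)\circ\sigma,\qquad R^-=(R^+)^*$$
are admissible. For admissible $P$, define
$$\mathcal F_\epsilon(P)=\{P\circ\varphi^{-1}:\ \varphi:\mathbb D_{1-\epsilon}\to\mathbb C\text{ univalent},\ \varphi(0)=0,\ \varphi'(0)=P'(0)\}.$$
These maps are tangent to the identity at $0$. Put $\mathcal F^\pm_\epsilon=\mathcal F_\epsilon(R^\pm)$.

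For $f_0\in\mathcal F_\epsilon(P)$, let $\mathcal R^\pm_{p/q,0}f_0=\mathcal R^\pm f$, where $f(z)=f_0(e(p/q)z)$. The near-parabolic version $\mathcal R^\pm_{p/q,\alpha}f_0$ is recalled in §7.

### Results

**Theorem 1.** *Let $P$ be admissible. For all sufficiently small $\epsilon>0$, put*
$$\epsilon'=\exp\Big(-\frac{\log^2(1/\epsilon)}{100\,d}\Big)<\frac\epsilon2 .$$
*Then for every $f_0\in\mathcal F_\epsilon(P)$, the map $\mathcal R^\pm_{p/q,0}f_0$ is defined and has a restriction in $\mathcal F^\pm_{\epsilon'}$.*

**Theorem 2.** *Let $P,\epsilon,\epsilon'$ be as in Theorem 1. Fix a sector $|\arg\alpha|\le\theta<\pi/2$ and any choice of near-parabolic operators on it. There is $r>0$ such that $\mathcal R^\pm_{p/q,\alpha}f_0$ has a restriction in $\mathcal F^\pm_{2\epsilon'}$ for all $f_0\in\mathcal F_\epsilon(P)$ and all $\alpha$ in the sector with $0<|\alpha|<r$.*

Taking $P=R^+$ and $P=R^-$ gives both invariance theorems of [K, §3] in full. The case $p/q=0/1$ is Chéritat's theorem. The comparison of different operators in [K, §4] is a separate result, which we do not discuss.

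**What is new** is the proof. The explicit $\epsilon'$ and the freedom to choose $P$ come with it. We conjugate $f^q$ to $G$ on a maximal part of the basin of $G$. The conjugacy can stop only where an orbit reaches the edge of $\operatorname{Dom}f$. An area bound shows that this happens only very near the edge of the model.

From parabolic dynamics we quote only the classical facts used to define the classes and the operators: those above, and the persistence of Fatou coordinates in §7. Comparing the hyperbolic metrics of the basin and of the domain is Chéritat's idea. Lemma 3 is Fatou's argument, and Lemma 4 adapts the classical pullback proof that unicritical parabolic basins are all conjugate [DH, LY].

Complex conjugation preserves admissibility, so we treat only the sign $+$.

## 2. The area estimate

Throughout, *area* means hyperbolic area in $\mathbb D$.

**Lemma 1.** *If an admissible $P$ is at most $d$-to-one on an open set $U\subset\mathbb D$, then $\operatorname{area}U\le2\pi d$.*

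*Proof.* Let $X=\mathbb D\setminus P^{-1}\{0,1\}$. The covering $P:X\to\mathbb C\setminus\{0,1\}$ is a local hyperbolic isometry, and its target has area $2\pi$. So $U\cap X$ has area at most $2\pi d$ in the hyperbolic metric of $X$. By the Schwarz lemma, that metric dominates the metric of $\mathbb D$. The set $U\setminus X$ is countable. ∎

Put
$$L=\log\frac1{3\epsilon},\qquad \delta=\exp\Big(-\frac{L^2}{4\pi d}\Big),$$
and take $\epsilon$ so small that $L\ge\sqrt{4\pi d}$. The next lemma is a hyperbolic form of the classical growth bound for functions with finite Dirichlet integral.

**Lemma 2.** *Let $U\subset\mathbb D$ be a simply connected domain of area at most $a\le2\pi d$. Let $g:\mathbb D\to U$ be holomorphic with $|g(0)|\le\frac12$. Then $|g(z)|<1-\epsilon$ whenever $|z|<1-\delta a$.*

*Proof.* By the Schwarz lemma we may replace $g$ by a Riemann map of $U$ with the same value at $0$. Put $\mu=2|g'|/(1-|g|^2)$, so that $\iint_{\mathbb D}\mu^2\le a$. The function
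$$\mu^2=4\sum_{m\ge0}(m+1)|g|^{2m}|g'|^2$$
is subharmonic.

For $0\le t<1$, let $D_t$ be the disc with centre $t$ and radius $(1-t)/2$. If $z\in D_t$, then $\frac23|1-z|<1-t<2|1-z|$. The mean value inequality and Fubini's theorem give
$$\int_0^1(1-t)\mu(t)^2\,dt\le\frac4\pi\int_0^1\frac{dt}{1-t}\iint_{D_t}\mu^2\le\frac{4\log3}{\pi}\,a\le2a .$$

Suppose $|g(s)|\ge1-\epsilon$. After a rotation we may assume $0<s<1$. The hyperbolic distance from $g(0)$ to $g(s)$ is at least $L$, so by Cauchy–Schwarz,
$$L^2\le\Big(\int_0^s\mu(t)\,dt\Big)^2\le2a\log\frac1{1-s}.$$
Since $xe^{-x}$ decreases for $x\ge1$, we get
$$1-s\le e^{-L^2/(2a)}\le\frac{\delta a}{2\pi d}\le\delta a.\qquad∎$$

## 3. A petal containing the critical value

Suppose Theorem 1 fails. Then there are counterexamples $f_n=P\circ\varphi_n^{-1}$, with $\varphi_n$ univalent on $\mathbb D_{1-\epsilon_n}$ and $\epsilon_n\to0$. Here we have absorbed the rotation into $\varphi_n$, so that $f_n'(0)=e(p/q)$. By compactness of normalized univalent maps, we may assume that $\varphi_n$ converges to a univalent map $\varphi_\infty$ on $\mathbb D$. Then $f_n\to f_\infty=P\circ\varphi_\infty^{-1}$.

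In §§3–6 we show that $f_n$ satisfies the conclusion of Theorem 1 for large $n$. Constants may depend on $f_\infty$, but not on $n$.

**Lemma 3.** *Let $F=f_\infty$, or let $F=G$ with $q$ replaced by $1$. Then $0$ is non-degenerate and $1$ lies in its basin. The normalized map $\xi_F$ extends to an inverse branch of $\Phi_F$ on a half-plane $\{\operatorname{Re}w>-2t\}$, where $t>0$, and $\xi_F(0)=1$. The arc $\xi_F([0,1])$ lifts under $F$ to an arc joining a critical point to $F^{q-1}(1)$.*

*Proof.* Both maps satisfy (Cov).

First, $F^q$ is not the identity near $0$. This is clear for $G$. The map $f_\infty^q$ is a covering over the complement of a finite set, so each component of its domain has an image with finite complement. It cannot be the identity on such a component, because $\varphi_\infty(\mathbb D)$ has infinite complement.

Take any attracting direction, with petal $V_0=\xi(\{\operatorname{Re}w>T\})$ and Fatou coordinate $\Phi$. Let $V_{m+1}$ be the component of $F^{-1}(V_m)$ containing $F^{q-1}(V_m)$. By (Cov) and induction, these are simply connected domains in $\mathbb C^*$, and
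$$F^q(V_m)\subset V_m\subset V_{m+q}.$$
If every $F:V_{m+1}\to V_m$ were an isomorphism, then $\Phi$ would map $\bigcup_m V_{mq}\subset\mathbb C^*$ conformally onto $\mathbb C$. This is impossible, since univalent entire maps are affine.

Let $m$ be the first index for which $F:V_{m+1}\to V_m$ is branched. Then $1\in V_m$. Thus every cycle of directions attracts $1$, and so there is only one cycle.

The map $\Phi\circ F^m$ is a Fatou coordinate for the direction attracting $1$, and it sends $V_m$ conformally onto a right half-plane. After a translation, its inverse is the required extension of $\xi_F$. Finally, $V_{m+1}$ contains $F^{q-1}(1)$, and the only preimage of $1$ in $V_{m+1}$ is critical. This gives the lifted arc. ∎

Fix $t<1$ that works for both maps. Fix a large $T$, and put
$$Q=\{-t<\operatorname{Re}w<T+1,\ |\operatorname{Im}w|<t\},\qquad W=W_T\cup Q.$$
The domain $W$ is simply connected, and $W+1\subset W$.

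From now on write $f,\varphi,\epsilon$ for $f_n,\varphi_n,\epsilon_n$. For large $n$ the following hold.

* **(a)** The fixed point of $f$ is non-degenerate and $1$ lies in its basin. The normalized map $\xi_f$ extends to $W$, with $\xi_f(0)=1$, $\Phi_f\circ\xi_f=\mathrm{id}$, and $f^q(\xi_f(w))=\xi_f(w+1)$.
* **(b)** The component of $f^{-1}(\xi_f(W))$ containing $f^{q-1}(1)$ contains a critical point.
* **(c)** $|\varphi^{-1}\circ f^j\circ\xi_f|\le\frac12$ on $W_T$, for $0\le j<q$.

Indeed, by (F3) the Fatou coordinates converge uniformly on compact subsets of the basin of $f_\infty$. In particular the normalizing translations converge. So the uniform asymptotics give (c) for a large $T$ independent of $n$.

On $\overline Q$, the inverse branch $\xi_{f_\infty}$ of $\Phi_{f_\infty}$ perturbs to an inverse branch of $\Phi_f$. By local uniqueness of inverse branches, it sends $0$ to $1$ and agrees with $\xi_f$ on $Q\cap W_T$. The functional equation follows by analytic continuation. This proves (a).

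For (b), take a small connected neighbourhood of the lifted arc in Lemma 3. For large $n$ it contains $f^{q-1}(1)$ and a critical point of $f$, and $f$ maps it into $\xi_f(W)$.

By Lemma 3, (a) also holds for $G$, with $q=1$.

## 4. A maximal conjugacy

Let $A$ be the parabolic basin of $G$. The immediate basin contains the unique critical point, so it is totally invariant and equals $A$. Thus $A$ is a simply connected domain in $\mathbb C^*$.

A *partial conjugacy* is a univalent map $\zeta:\Omega\to\operatorname{Dom}f^q$ on a simply connected domain $\Omega$ such that
$$\xi_G(W)\subset\Omega\subset A,\qquad G(\Omega)\subset\Omega,\qquad \zeta\circ\xi_G=\xi_f\text{ on }W,\qquad f^q\circ\zeta=\zeta\circ G .$$
By (a), $\xi_f\circ\xi_G^{-1}$ is one. The union of a chain of partial conjugacies is again one. So we may fix a **maximal** partial conjugacy $\zeta:\Omega\to V$, where $V=\zeta(\Omega)$.

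Every orbit in $A$ enters $\xi_G(W)$. Hence $V$ lies in the basin of the direction that attracts $1$ under $f^q$, and
$$\zeta(1)=1,\qquad \Phi_f\circ\zeta=\Phi_G. \tag{1}$$
In particular, $V$ contains neither $0$ nor any of $f(1),\dots,f^{q-1}(1)$, since these points are attracted along other directions.

**Lemma 4.** *There are simply connected domains*
$$G^{-1}(\Omega)=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_q=\Omega$$
*and univalent maps $u_j:\Omega_{j-1}\to\mathbb D$, for $1\le j\le q$, such that:*

1. *$\operatorname{area}u_j(\Omega_{j-1})\le2\pi d$;*
2. *$\Omega_j$ is the component of $\{|u_j|<1-\epsilon\}$ containing $\Omega$;*
3. *$u_j=\varphi^{-1}\circ f^{q-j}\circ\zeta$ on $\Omega$. In particular $|u_j|\le\frac12$ on $\xi_G(W_T)$, by (c).*

*Proof.* Let $U$ be the component of $P^{-1}(V)$ containing $\varphi^{-1}(f^{q-1}(V))$. By (b), it contains a critical point. By (Cov), both $P:U\to V$ and $\zeta\circ G:\Omega_0\to V$ are cyclic $d$-fold coverings branched over $1$. So there is an isomorphism $u_1:\Omega_0\to U$ with
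$$P\circ u_1=\zeta\circ G.$$
Composing with a deck transformation, we arrange that $u_1(1)=\varphi^{-1}(f^{q-1}(1))$. This point is not critical for $P$, because its image $f^q(1)$ is not $1$. Thus item 3 holds near $1$, and hence on $\Omega$.

Given $u_j$, define $\Omega_j$ by item 2. It is simply connected by the maximum principle. The univalent map $\varphi\circ u_j$ is defined on $\Omega_j$, and inductively
$$f^j\circ\varphi\circ u_j=\zeta\circ G\quad\text{on }\Omega_j. \tag{2}$$
Suppose $j<q$. Since $0,f^j(1)\notin V$, equation (2) shows that the simply connected domain $\varphi(u_j(\Omega_j))$ omits $0$ and $1$. By (Cov), we can define
$$u_{j+1}=P^{-1}\circ\varphi\circ u_j,$$
using the inverse branch whose image contains the connected set $\varphi^{-1}(f^{q-j-1}(V))$. This gives item 3 and equation (2) for $j+1$.

The map $P$ is at most $d$-to-one on the image of each $u_j$, so Lemma 1 gives item 1.

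Finally, $\varphi\circ u_q$ extends $\zeta$ to $\Omega_q$, and $G(\Omega_q)\subset\Omega\subset\Omega_q$. By (2), this extension is a partial conjugacy. Maximality gives $\Omega_q=\Omega$. ∎

## 5. Discs in the model

This section concerns only the polynomial $G$. Lift $\sigma$ to a univalent map $\tilde\sigma$ on $\mathbb H_0$ with $e\circ\tilde\sigma=\sigma\circ e$. It commutes with translation by $1$, and $\tilde\sigma(w)-w$ tends to a constant as $\operatorname{Im}w\to+\infty$. The map $\Psi=\chi_G\circ\tilde\sigma:\mathbb H_0\to A$ satisfies
$$\Psi(w+1)=G(\Psi(w)),\qquad e\circ\Phi_G\circ\Psi=R^+\circ e. \tag{3}$$
By (F2), we can fix $Y\ge1$ such that
$$\Psi(w)=\xi_G\big(E_G(\tilde\sigma(w))\big)\in\xi_G(W_T)\quad\text{for }\operatorname{Im}w\ge Y. \tag{4}$$
For $x\in\mathbb R$, let $\Delta_x(\rho)$ be the open disc with centre $x+iY$ and radius $\rho Y$. It is empty if $\rho\le0$, and $\Delta_x(1)\subset\mathbb H_0$.

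**Lemma 5.** *There is a constant $C$ such that, for all small $\eta>0$ and $N=C\eta^{-4}$:*

1. *$\Psi(\Delta_x(1-\eta))\subset\xi_G(W_T)$ for $x\ge N$;*
2. *$\Psi$ is injective on $\bigcup_{x\le-N}\Delta_x(1-\eta)$.*

*Proof.* Write $G(z)=z+bz^2+\cdots$ and $v(z)=-1/(bz)$. By (F1), $v(\xi_G(w))\sim w$ on $W_T$. So Rouché's theorem gives $\{\operatorname{Re}v\ge M\}\subset\xi_G(W_T)$ for large $M$. Choose $M$ so large that, in addition, $G$ increases $\operatorname{Re}v$ by at least $\frac12$ wherever $|v|\ge M$.

By Koebe's quarter theorem, the hyperbolic metric of $A$ is at least $|dz|/(2|z|)$. The disc $\Delta_x(1-\eta)$ has hyperbolic radius at most $\log(2/\eta)$ in $\Delta_x(1)$. So on this disc, $|v\circ\Psi|$ differs from its value at the centre by a factor of at most $4\eta^{-2}$. By (4), the value at the centre is asymptotic to $x$ as $x\to+\infty$. Thus, for $x$ larger than a constant,
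$$\tfrac18\eta^2x\le|v\circ\Psi|\le8\eta^{-2}x\quad\text{on }\Delta_x(1-\eta).$$

Put $x_1=8M\eta^{-2}$, and let $w\in\Delta_x(1-\eta)$ with $x\in[x_1,x_1+1]$. The orbit $\Psi(w+m)$, $m\ge0$, stays in $\{|v|\ge M\}$ and starts with $|v|=O(\eta^{-4})$. After $O(\eta^{-4})$ steps it therefore lies in $\{\operatorname{Re}v\ge M\}$ and remains there. This proves item 1.

With $z=e(w)$, Koebe's distortion theorem gives
$$|\tilde\sigma'(w)|=\Big|\frac{z\sigma'(z)}{\sigma(z)}\Big|\le\frac{1+|z|}{1-|z|}=O(1/\eta)\quad\text{on }\Delta_x(1-\eta).$$
So $\operatorname{Re}\tilde\sigma\le x+O(1/\eta)$ there. Item 2 follows, because $\chi_G$ is injective on $\{\operatorname{Re}w<-T\}$. ∎

## 6. Proof of Theorem 1

Take $\eta=\delta^{1/6}$, and let $N$ be as in Lemma 5.

**Step 1: $\Psi(\mathbb H_{2Y\eta})\subset\Omega$.**

Let $\rho(x)$ be the largest $\rho\in[0,1-\eta]$ such that $\Psi(\Delta_x(\rho))\subset\Omega$. By Lemma 5, $\rho(x)=1-\eta$ for $x\ge N$. For $1\le j\le q$, put
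$$a_j(x)=\begin{cases}\operatorname{area}u_j\big(\Omega_{j-1}\cap\Psi(\Delta_x(1-\eta))\big),&x\le-N,\\ 2\pi d,&x>-N.\end{cases}$$
We claim that
$$\rho(x)\ge\rho(x+1)-\delta\sum_{j=1}^q a_j(x). \tag{5}$$

By (3), $\Psi$ maps $\Delta_x(\rho(x+1))$ into $G^{-1}(\Omega)=\Omega_0$. Suppose that it maps $\Delta_x(\rho)$ into $\Omega_{j-1}$, where $0<\rho\le1-\eta$, and consider $u_j\circ\Psi$ on this disc.

At the centre its modulus is at most $\frac12$, by (4) and Lemma 4. Its values lie in a simply connected domain of area at most $a_j(x)\le2\pi d$. For $x\le-N$ the map is univalent and we use its image. For $x>-N$ we use $u_j(\Omega_{j-1})$.

Lemma 2 now gives $|u_j\circ\Psi|<1-\epsilon$ on $\Delta_x(\rho-\delta a_j(x))$. If this disc is nonempty, its image under $\Psi$ is connected and meets $\Omega$, so it lies in $\Omega_j$. Applying this for $j=1,\dots,q$ proves (5).

Sum (5) over the points $x,x+1,x+2,\dots$ that are less than $N$.

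* At most $2N+1$ of these points exceed $-N$.
* The discs belonging to the other points cover each point of the plane at most $2Y+1$ times. The map $\Psi$ is injective on their union, and $u_j$ is injective. So for each $j$ their areas $a_j$ sum to at most $(2Y+1)\,2\pi d$.

Since $N\delta=C\eta^2$, we obtain, for large $n$ and every $x\in\mathbb R$,
$$\rho(x)\ge1-\eta-2\pi dq\,(2N+2Y+2)\,\delta=1-\eta-O(\eta^2)\ge1-2\eta .$$
The discs $\Delta_x(1-2\eta)$ cover $\{2Y\eta<\operatorname{Im}w\le Y\}$. Together with (4), this proves Step 1.

**Step 2: passing to the repelling coordinate.**

The map $\gamma=\zeta\circ\Psi$ is now defined on $H=\mathbb H_{2Y\eta}$. It omits $0$ and satisfies $\gamma(w+1)=f^q(\gamma(w))$. For large $\operatorname{Im}w$, (4) and (F2) give
$$\gamma=\chi_f\circ\psi,\qquad\text{where }\psi=E_f^{-1}\circ E_G\circ\tilde\sigma. \tag{6}$$
We extend $\psi$ to $H$.

The functions $\varphi^{-1}(\gamma(w-m))$ are bounded by $1$. By (6), they tend to $0$ as $m\to\infty$ when $\operatorname{Im}w$ is large. By Vitali's theorem, $\gamma(w-m)\to0$ locally uniformly on $H$.

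Let $K\subset H$ be a connected compact set containing a point where (6) holds. For large $m$, the set $\gamma(K-m)$ lies in the parabolic basin of the local inverse of $f^q$. Being connected, it lies in the basin of a single direction. By (6), this is the direction of $\chi_f$. So $\gamma(K-m)$ lies in the repelling petal for all large $m$, and
$$\psi(w)=\chi_f^{-1}(\gamma(w-m))+m\qquad(m\text{ large})$$
extends $\psi$ holomorphically to $H$. The extension commutes with translation by $1$ and satisfies $\chi_f\circ\psi=\gamma$.

It is also injective. If $\psi(w)=\psi(w')$, then injectivity of $\zeta$ gives
$$\chi_G(\tilde\sigma(w)-m)=\chi_G(\tilde\sigma(w')-m)$$
for all large $m$. Hence $w=w'$.

By (6), $\psi(w)-w$ tends to a constant as $\operatorname{Im}w\to+\infty$. So $\psi$ descends under $e$ to a univalent map $\hat\psi$ on the disc of radius $e^{-4\pi Y\eta}$, with $\hat\psi(0)=0$. By (1) and (3),
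$$e\circ E_f\circ\psi=e\circ\Phi_f\circ\zeta\circ\Psi=e\circ\Phi_G\circ\Psi=R^+\circ e.$$
That is,
$$(\mathcal R^+f)\circ\hat\psi=R^+ .$$
In particular $\hat\psi'(0)=(R^+)'(0)$. Finally, since $24\pi<100$, for large $n$ we have
$$1-e^{-4\pi Y\eta}\le4\pi Y\exp\Big(-\frac{L^2}{24\pi d}\Big)\le\epsilon'.$$
So $\mathcal R^+f_n$ has a restriction in $\mathcal F^+_{\epsilon'}$, contrary to the choice of $f_n$. ∎

## 7. Proof of Theorem 2

We first recall the operator. Its construction is the parabolic implosion theory of Douady, Lavaurs and Shishikura; see [La], [S1, §§4, 7 and Appendix], [S2] and [O].

Let $f$ have a non-degenerate fixed point of multiplier $e(p/q)$, with $1$ in its basin. Let $g\to f$, with $g(0)=0$ and $g'(0)=e(p/q+\beta)$, where $\beta\ne0$ stays in a sector $|\arg\beta|\le\theta'<\pi/2$. The construction provides the following.

* **(I1)** There are perturbed Fatou coordinates $\Phi_g$ and parametrizations $\chi_g$ for $g^q$. They converge locally uniformly to $\Phi_f$ on an attracting petal and to $\chi_f$ on a left half-plane, respectively. The map $\Phi_g$ is normalized to take integer values on the orbit of $1$ as it enters the petal.
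* **(I2)** The perturbed horn map $h_g$ is given locally by
$$h_g(e(w))=e\big(\Phi_g\circ g^m\circ\chi_g(w)\big),$$
where $m$ is any fixed integer for which $f^m(\chi_f(w))$ lies in the attracting petal. It extends to $0$ and is normalized by $h_g(z)=z+O(z^2)$. It converges to $\mathcal R^+f$ uniformly on compact subsets of $\operatorname{Dom}\mathcal R^+f$.

By definition, $\mathcal R^+_{p/q,\alpha}f_0=h_g$, where $g(z)=f_0(e(p/q+\beta)z)$ and $\beta=\alpha/q^2+O(\alpha^2)$ is a fixed Möbius function of $\alpha$. A choice of operators is a choice of perturbed petals as above. We use only (I1) and (I2), so neither this choice nor the exact parametrization matters.

Suppose Theorem 2 fails. By compactness there are counterexamples
$$g_n=P\circ\varphi_n^{-1}\longrightarrow f=P\circ\varphi^{-1},$$
with $\alpha_n\to0$ and $\varphi_n\to\varphi$ on $\mathbb D_{1-\epsilon}$. Theorem 1 gives a univalent map $\hat\psi$ on $\mathbb D_{1-\epsilon'}$ with $(\mathcal R^+f)\circ\hat\psi=R^+$. By (I2),
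$$R_n:=h_{g_n}\circ\hat\psi\longrightarrow R^+$$
locally uniformly on that disc. We solve $R_n\circ\tau_n=R^+$ locally, with $\tau_n\to\mathrm{id}$.

Near a regular point of $R^+$, take $\tau_n=R_n^{-1}\circ R^+$.

Near a critical point $c$, write $R^+=1+\kappa^d$, where $\kappa$ is a local coordinate. Write $\hat\psi(c)=e(w)$ with $w$ far to the left, and choose $m$ as in (I2). The local Fatou coordinates are univalent, so $f^j(\chi_f(w))=\varphi(c')$ for some $j<m$ and some critical point $c'$ of $P$. By Hurwitz's theorem, there are $w_n\to w$ with
$$g_n^j(\chi_{g_n}(w_n))=\varphi_n(c').$$
This is a critical point of $g_n$, of local degree $d$ and value $1$. By (I1) and (I2), $h_{g_n}-1$ vanishes to order at least $d$ at $e(w_n)$.

By Hurwitz's theorem again, $R_n-1$ has exactly $d$ zeros near $c$, counted with multiplicity. So they coincide. Hence $R_n=1+\kappa_n^d$ with $\kappa_n\to\kappa$, and we take $\tau_n=\kappa_n^{-1}\circ\kappa$.

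Cover $\overline{\mathbb D}_{1-3\epsilon'/2}$ by finitely many discs carrying such local solutions. All the solutions tend to the identity. So for large $n$, any two agree near a regular point of their overlap, and hence on the whole overlap. They glue to a map $\tau_n$ that fixes $0$ and tends to the identity.

For large $n$, the map $\tau_n$ is univalent on $\mathbb D_{1-2\epsilon'}$, and
$$h_{g_n}\circ(\hat\psi\circ\tau_n)=R^+\quad\text{on }\mathbb D_{1-2\epsilon'}.$$
Thus $h_{g_n}$ has a restriction in $\mathcal F^+_{2\epsilon'}$, a contradiction. ∎
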